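\documentclass[leqno,letterpaper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage,tikz}
\renewcommand{\P}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{open}[theorem]{Open problem}

\begin{document}

\begin{center}\Large
{\bf Directed competing growth in two dimensions:\\ critical powers and scaling limits}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study a cellular automaton on $\bZ^2$ in which blue spreads leftward, red spreads downward, and green spreads in all four directions. When blue and red start from the same small density, green takes over once its density exceeds the $7/4$ power of theirs. This answers a question of Gravner and Sivakoff. We find the critical power for every power relation between the blue and red densities. In the range where these two colors block each other, we also identify the scaling limit of the final configuration, with explicit constants. Blue and red form a Brownian web, and the green set is described by coalescing Brownian motions with killing.
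\end{abstract}

\section{Introduction}\label{sec:intro}

The multitype threshold automata of \cite{GG} and the two-type first passage percolation of \cite{HP} are basic models of competition for space. In both, every species grows in all directions. Gravner and Sivakoff \cite{GS} asked what changes when some species grow only along lines, and for two species they found the power relations between the initial densities at which the winner changes. They also set a two-dimensional color, green, against two one-dimensional colors of equal density. If blue spreads both ways along rows and red both ways along columns, these colors cut the plane into small rectangles, and green matters only when its density is comparable to theirs \cite[Theorem 5.2]{GS}. If blue and red each spread in a single direction, this picture fails, and the critical density of green was left open \cite[Open problem 5.4]{GS}. The same paper raises the broader challenge of constructing continuum limits of final configurations.

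We solve the open problem and construct such a limit for the directed model. Its blue and red part is a lattice version of the half-Gilbert model of stochastic geometry, for which the law of the length of one ray was computed in \cite{BCM}; see \cite{ET} for the two-sided model. The competition with green is decided on a scale much larger than that of one ray, and by a lattice effect that the half-Gilbert model does not have.

Initially, the sites of $\bZ^2$ are independently blue, red or green with probabilities $p_b$, $p_r$ and $q$, and are otherwise empty. At each time step, an empty site $x$ is claimed by
$$
\begin{cases}
\text{blue} & \text{if $x+e_1$ is blue,}\\
\text{red} & \text{if $x+e_2$ is red,}\\
\text{green} & \text{if one of $x\pm e_1$, $x\pm e_2$ is green.}
\end{cases}
$$
A claimed site takes one of the claiming colors, chosen uniformly at random, and keeps it forever. We write $p=p_b+p_r$, and assume by symmetry that $p_r\le p_b$. Our first result is the phase diagram.

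\begin{theorem}\label{thm:power}
Fix $\alpha\ge1$ and $\gamma>0$, let $p_r=p_b^\alpha$ and $q=p_b^\gamma$, and define
$$
\gamma_c=\max\left\{\frac94-\frac\alpha2,\ \frac32\right\}.
$$
As $p_b\to0$, $\P(0\text{ is eventually green})$ tends to $1$ if $\gamma<\gamma_c$, and to $0$ if $\gamma>\gamma_c$.
\end{theorem}

The case asked about in \cite{GS} is $\alpha=1$, where $\gamma_c=7/4$. The power $3/2$ at the other end is the one found in \cite[Theorem 1.3]{GS} for a single one-dimensional color. The reason for $7/4$ is as follows. Blue and red leave between them a tree of empty corridors of width about $p^{-1/2}$. A corridor is sealed when a ray starts exactly next to its wall, which happens at rate $p$ per unit length. Over its length $1/p$, a corridor wanders by $p^{-3/4}$, so a typical empty site belongs to a component of area $p^{-7/4}$.

Much more can be said when, for some fixed $\delta>0$,
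\begin{equation}\label{eq:regime}
p\to0\quad\text{and}\quad p_r\ge p^{3/2-\delta}.
\end{equation}
To describe the limit, start standard Brownian particles at countably many time-space points of $\bR^2$. They move independently until they meet, and then coalesce. Each particle carries a Poisson clock of rate $1$. The clocks are independent, except that particles share one clock after they coalesce. The {\em death time} of a particle is the first ring of its clock after its start; the rings do not affect the motion. Write $y\sim y'$ if the particles from $y$ and $y'$ have the same death time. Almost surely, this means that they meet before either dies. This is the genealogy of the continuum noisy voter model of \cite{FINR2}.

Now let the starting points include an independent Poisson process $\Pi_a$ of intensity $a$, and call $y$ {\em $a$-green} if $y\sim y'$ for some $y'\in\Pi_a$. Let $\Phi(a)=\P(0\text{ is $a$-green})$ and $\Phi(\infty)=1$. For $v=(v_1,v_2)\in\bZ^2$, define the {\em level} $h(v)$, the transversal coordinate $u(v)$, and the rescaled position $S(v)$ by
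$$
h(v)=v_1+v_2,\qquad u(v)=\frac{p_rv_1-p_bv_2}{p},\qquad S(v)=\left(p\,h(v),\frac{u(v)}L\right),
$$
where the transversal scale $L$ and the associated critical density $q_*$ are
$$
L=\left(\frac\pi2\right)^{1/4}\frac{\sqrt{p_bp_r}}{p^{7/4}},\qquad
q_*=\frac pL=\left(\frac2\pi\right)^{1/4}\frac{p^{11/4}}{\sqrt{p_bp_r}}.
$$
When $p_b=p_r$, this gives $q_*=8\pi^{-1/4}p_b^{7/4}$.

\begin{theorem}\label{thm:limit}
Assume \eqref{eq:regime}.

\noindent(1) If $q/q_*\to a\in[0,\infty]$, then
$$
\P(0\text{ is eventually green})\to\Phi(a),\qquad \P(0\text{ remains empty})\to1-\Phi(a).
$$

\noindent(2) Suppose that $q/q_*\to a<\infty$ and that $S(x^1),\dots,S(x^r)$ converge to distinct points $y_1,\dots,y_r$. Then the indicators of $\{x^i\text{ is eventually green}\}$ converge jointly in distribution to the indicators of $\{y_i\text{ is $a$-green}\}$.

\noindent(3) If $q=0$, then $q_*$ times the size of the final empty component of the origin converges in distribution to a random variable $V\in(0,\infty)$, with
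$$
\bE e^{-aV}=1-\Phi(a),\qquad \bE V=2\sqrt2.
$$
In particular, $\Phi$ increases continuously and strictly from $0$ to $1$.
\end{theorem}

Blue and red have vanishing density in this regime, but their pattern also has a limit. Let $q=0$. In the final configuration, move left from a blue site and down from a red site. The next site is always colored, so every colored site starts an infinite path, which we call a {\em wall}. We view a rescaled wall as the graph of $u/L$ against the time $-ph$.

\begin{theorem}\label{thm:web}
Assume \eqref{eq:regime} and $q=0$. The closure of the set of rescaled walls converges in distribution to the standard Brownian web, in the space of compact sets of paths of \cite{FINR1}.
\end{theorem}

We start with a coupling that relates the full dynamics $\xi_t$ to the {\em two-color dynamics} $\eta_t$, in which the initially green sites are made empty.

\begin{lemma}\label{lem:coupling}
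The two dynamics can be coupled so that $\xi_t(v)\in\{\eta_t(v),\text{\rm green}\}$ for all $t$ and $v$.
\end{lemma}

\begin{proof}
Assume this at time $t$. We only need to consider a site that is empty in $\xi_t$, and hence in $\eta_t$. Let $A$ and $A'$ be the sets of colors that claim it in $\eta_t$ and in $\xi_t$. If green is not in $A'$, then $A=A'$ and we make the same choice in both. Otherwise $A'\setminus\{\text{green}\}\subset A$. If $\eta$ chooses a color in $A'$, let $\xi$ copy it with probability $|A|/|A'|$, which is possible as $|A|\le2\le|A'|$. In all remaining cases, let $\xi$ choose green. Each color in $A'$ then has probability $1/|A'|$.
\end{proof}

The main idea of the paper is in Section~\ref{sec:corridors}: the empty components of $\eta_\infty$ are encoded exactly by an explicit Markov chain. Like the ray length calculation in \cite{BCM}, the chain reveals the initial configuration one antidiagonal at a time. Section~\ref{sec:BM} finds its diffusive limit and proves Theorem~\ref{thm:web}. Martingale estimates for coalescence and the use of dual paths are familiar from other directed forests \cite{FFW,CSST,SSS}. Sections~\ref{sec:wins} and~\ref{sec:loses} give matching lower and upper bounds on the green set. The upper bound takes more work, because green can pass through a wall before the wall is built. Section~\ref{sec:open} lists what remains open.

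\section{Corridors between blue and red}\label{sec:corridors}

From now on, the words blue, red and colored refer to $\eta_\infty$. Let $t(v)$ be the time at which $v$ is colored in $\eta$, and let $\cE=\{v:t(v)=\infty\}$. The nearest neighbor components of $\cE$ are \textbf{cells}, and the initially blue or red sites are \textbf{seeds}.

If $v$ is blue, then $v+ke_1$ becomes blue at time $t(v)-k$ for $0\le k\le t(v)$. So $v$ traces back to a blue seed of level $h(v)+t(v)$. Moreover, $v-e_1$ is colored by time $t(v)+1$. The same holds for red, with $e_2$ in place of $e_1$. The sites that trace back to a seed form its \textbf{ray}. Different rays are disjoint.

A \textbf{sink} is a site $s\in\cE$ such that $s+e_1$ and $s+e_2$ are both colored. The first is then red and the second blue. The next proof is an instance of the diamond lemma \cite{New}.

\begin{lemma}\label{lem:sink}
A cell contains at most one sink.
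\end{lemma}

\begin{proof}
If $v+e_1$ and $v+e_2$ are in $\cE$, then so is $v+e_1+e_2$, as either color would spread from it to one of them. Let $s$ be a sink, and let $A$ be the set of sites from which an up-right path in $\cE$ leads to $s$. We show by induction on $h(s)-h(v)$ that $v\in A$ and $v+e_i\in\cE$ imply $v+e_i\in A$. Here $v\ne s$, so $v+e_j\in A$ for some $j$. If $j\ne i$, then $v+e_1+e_2\in\cE$. This site is in $A$ by the induction hypothesis for $v+e_j$, and so $v+e_i\in A$. Clearly, $v\in A$ and $v-e_i\in\cE$ also imply $v-e_i\in A$. Thus $A$ is the whole cell, and $s$ is its unique site of highest level.
\end{proof}

If a cell has a sink $s$, consider the two seeds whose rays contain $s+e_1$ and $s+e_2$. The one of higher level, or the blue one if the levels agree, is the \textbf{closing seed} of the cell.

Let $Q(z)=z+\{0,1,2,\dots\}^2$. The \textbf{exploration} from $x$ is a sequence $z_n$, $n\ge h(x)-1$, that starts at $x$ and, as we check below, satisfies
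\begin{equation}\label{eq:invariant}
h(z_n)\le n+1,\quad\text{and $Q(z_n)$ contains no seed of level at most $n$.}
\end{equation}
Given $z_{n-1}=(i,j)$, step $n$ examines the sites of level $n$ in $Q(z_{n-1})$, which we call the \textbf{window}. A blue seed in the window is \textbf{crossing} if its ray reaches column $i$, and a red one is crossing if its ray reaches row $j$. Let $w_b$ be the rightmost crossing blue seed and $w_r$ the highest crossing red seed. Define $z_n=(i',j')$ by
$$
w_b=(i'-1,\,n+1-i'),\qquad w_r=(n+1-j',\,j'-1),
$$
with $i'=i$ if $w_b$ does not exist, and $j'=j$ if $w_r$ does not exist. The \textbf{corridor} from $x$ is the lattice path that goes from each $z_{n-1}$ to $z_n$, first to the right and then up. See Figure~\ref{fig:step}.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=0.75]
\fill[black!10] (0,0)--(4,0)--(0,4)--cycle;
\fill[black!10] (2.1,0)--(6,0)--(2.1,3.9)--cycle;
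\draw[dashed] (4,0)--(0,4);
\draw[dashed] (6,0)--(2.1,3.9);
\draw[blue,line width=2] (1.8,2.2)--(-0.8,2.2);
\fill[blue] (1.8,2.2) circle (3.5pt);
\draw[red,line width=2] (4.6,1.4)--(4.6,-0.7);
\fill[red] (4.6,1.4) circle (3.5pt);
\draw[line width=1.2,->] (0,0)--(2.1,0)--(2.1,1.7);
\node[below] at (0,0) {$x$};
\end{tikzpicture}
\end{center}
\caption{The exploration from $x$ finds a blue seed and then a red seed. The shaded triangles contain no other seeds. The corridor is drawn in black.}\label{fig:step}
\end{figure}

\begin{lemma}\label{lem:corridor}
Property \eqref{eq:invariant} holds for all $n$. The corridor never steps right from a red site, and never steps up from a blue site.
\end{lemma}

\begin{proof}
Assume \eqref{eq:invariant} for $n-1$. If both $w_b$ and $w_r$ exist, their rays are disjoint, so $w_b$ is to the left of $w_r$ and $i'+j'\le n+1$. In the other cases this inequality is immediate.

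Suppose that $Q(z_n)$ contains seeds of level $n$. Among the sites of $Q(z_{n-1})$ on their rays, choose $v$ of lowest level. By symmetry, let $v$ be on the ray of a blue seed $w$. As $w$ is not crossing, $v-e_1\in Q(z_{n-1})$. This site is colored by time $t(v)+1$, is not a seed, and is not on the ray of $w$. So it is red, and its seed $w'$ has level at most $n$, hence exactly $n$. By the choice of $v$, we have $w'\notin Q(z_n)$, which forces $i\le w'_1<i'$. Then $w_b$ exists and its row lies between $w_2$ and $w'_2$. Thus the rays of $w'$ and $w_b$ intersect, a contradiction.

A step to the right starts at $(k,j)$ with $i\le k<i'$. The ray of $w_b$ contains this site or passes above it, with no seeds in between, so the site is not red. A step up starts at $(i',k)$ with $j\le k<j'$. The ray of $w_r$ contains this site or passes to its right, with no seeds in between, so the site is not blue.
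\end{proof}

Let $W_n=n+1-h(z_n)$, so that the next window has $W_n+1$ sites. Let $\zeta(x)$ be the first $n\ge h(x)$ with $W_n=0$. It is almost surely finite by \eqref{eq:W} below. Let $\kappa(x)$ be the seed $w_b$ of step $\zeta(x)$ if it exists, and the seed $w_r$ of that step otherwise. Note that the exploration continues after step $\zeta(x)$.

\begin{lemma}\label{lem:encoding}
(1) If both coordinates of the exploration from $x$ strictly increase between steps $n$ and $n'<\zeta(x)$, then the corridor from $x$ to $z_n$ lies in $\cE$.

\noindent(2) If $x\in\cE$, then its cell has a sink, and $\kappa(x)$ is the closing seed. In particular, $\kappa$ and $\zeta=h\circ\kappa$ are constant on cells.
\end{lemma}

\begin{proof}
In both statements $\zeta=\zeta(x)>h(x)$. Let $z=z_{\zeta-1}$. For $h(x)\le n<\zeta$ we have $h(z_n)\le n$, so by \eqref{eq:invariant} the corridor from $x$ to $z$ contains no seeds. If it visits a blue site before $z$, it must step right, to a site of the same ray. The analogous statement holds for red. So once the corridor meets a ray, it follows that ray in a straight line all the way to $z$. This proves (1).

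For (2), write $z=(i,j)$ and $z_\zeta=(i',j')$, so that $i'+j'=\zeta+1$. Suppose first that both $w_b$ and $w_r$ exist at step $\zeta$. The rectangle $[i,i'-1]\times[j,j'-1]$ contains no seeds, has the ray of $w_b$ directly above it, and has the ray of $w_r$ directly to its right. So it lies in $\cE$. As it contains $z$, the corridor from $x$ to $z$ lies in $\cE$ too. The corner $(i'-1,j'-1)$ is the required sink.

Suppose next that only $w_b$ exists; the remaining case is handled in the same way. Then $\kappa(x)$ is in row $j$ and $z$ is on its ray. Let $v\ne x$ be the first colored site of the corridor, which is on the same ray. Since $v-e_1$ is colored, the corridor enters $v$ from $v-e_2\in\cE$, at some step $n<\zeta$. It does not rise again before $z$, so the seed $w_r$ of step $n$ is $(c,j-1)$, with $c>v_1$. The sites $(k,j-1)$, $v_1\le k<c$, are not seeds. They are not blue, as they have this red seed to their right. They are not red, as the ray of $\kappa(x)$ starts in column $\zeta-j\ge c$ and passes directly above them. Therefore $(c-1,j-1)$ is a sink in the cell of $x$, with closing seed $\kappa(x)$.
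\end{proof}

To resolve ties in $\eta$, attach an independent fair coin to each site $v$ and time $t$. Let $\cF_n$ be generated by the seeds of level at most $n$ and the coins with $h(v)+t\le n$. The dynamics in a quadrant $Q(z)$ does not depend on anything outside it. By \eqref{eq:invariant}, step $n$ therefore uses only the seeds in its window and the coins with $v\in Q(z_{n-1})$ and $h(v)+t=n$. This has three consequences.
\begin{itemize}
\item Any finite family of explorations is a Markov chain with respect to $(\cF_n)$, and explorations with disjoint windows make independent steps.
\item Two explorations that agree at one step agree from then on. We say that they \textbf{merge}.
\item Write $z\preceq z'$ if $z'$ is weakly to the right of $z$ and weakly below it. This order is preserved. Indeed, a blue seed that is crossing for $z$ is either crossing for $z'$ or strictly to the left of $z'$. Likewise, a red seed that is crossing for $z'$ is either crossing for $z$ or strictly below $z$.
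\end{itemize}

\section{Corridors become coalescing Brownian motions}\label{sec:BM}

We use the notation
$$
\beta=p_b/p,\qquad\rho=p_r/p\le1/2,\qquad\ell=p^{-1/2},\qquad T=\min\{\ell/\rho,\ell^2\},\qquad N=p^{-\epsilon},
$$
where $\epsilon\in(0,1/200]$ is fixed. Then $L\vee\ell\asymp\ell^2/\sqrt T$. Under \eqref{eq:regime} we take $\epsilon=\delta/100$, so that
\begin{equation}\label{eq:scales}
T=\ell/\rho\le\ell^2N^{-100},\qquad L\ge c\ell N^{50}.
\end{equation}
Constants $c,C>0$ do not depend on the densities, $p$ is small, and we omit integer parts. An event is \textbf{very likely} if it fails with probability $O(p^k)$ for every $k$. Finally, let
$$
B(K)=\{v\in\bZ^2:|h(v)|\le K\ell^2,\ |u(v)|\le K(L\vee\ell)\}.
$$

\subsection{One exploration}

Let $U_n=u(z_n)$, $D_n=U_{n+1}-U_n$ and $Y_n=W_n/\ell$. On the next window, $u$ differs from $U_n$ by at most $W_n$. Also, $|D_n|\le W_n+1$.

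\begin{lemma}\label{lem:step}
For every integer $k\ge1$, with constants that may depend on $k$,
\begin{gather}
\bE[W_{n+1}^k\mid\cF_n]\le(1-1/\ell)W_n^k+C\ell^{k-1},\label{eq:W}\\
\P(W_{n+1}=0\mid\cF_n)=p\,(1+O(Y_n/\ell)),\label{eq:death}\\
|\bE[D_n\mid\cF_n]|\le CT^{-1}(1+Y_n)^3,\qquad
\bE[|D_n|^k\mid\cF_n]\le CT^{-1}\ell^k(1+Y_n)^{k+1},\label{eq:D}\\
\bE[D_n^2\mid\cF_n]=\beta\rho\ell\left(Y_n^3/3+O((1+Y_n)^4/\ell)\right).\label{eq:var}
\end{gather}
\end{lemma}

\begin{proof}
Write $W=W_n$ and $w=W+1$. If the window contains no seed, then $z_n$ does not move and $W_{n+1}=w$. If it contains exactly one, this seed is crossing. Thus, for each $j=1,\dots,w$, a single seed moves $z_n$ by $je_1$ with probability $p_b(1-p)^W$, and by $je_2$ with probability $p_r(1-p)^W$. In both cases $W_{n+1}=w-j$.

In general, the window contains $W_{n+1}$ consecutive sites without seeds, by \eqref{eq:invariant}. If $W\ge K\ell$, the middle third of the window contains a seed with probability at least $cK/\ell$, and then $W_{n+1}\le3W/4$. Since always $W_{n+1}\le W+1$, a large constant $K$ gives \eqref{eq:W}.

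For $W_{n+1}=0$ we need a blue seed at the lower end of the window, a red seed at the upper end, or seeds at two consecutive sites. The probability is therefore between $p(1-p)^W$ and $p+p^2W$, which gives \eqref{eq:death}.

Steps with a single seed contribute nothing to the mean of $D_n$, since $p_b\rho=p_r\beta$. They contribute $\beta\rho p(1-p)^W\sum_{j\le w}j^2$ to its second moment, and at most $2\rho pw^{k+1}$ to its $k$th absolute moment. If no seed in the window is red, then $|D_n|\le\rho w$. So steps with several seeds contribute at most
$$
(\rho w)^k(pw)^2+w^k(p_rw)(pw)\le2\rho p^2w^{k+2}
$$
to the $k$th absolute moment. As $\rho/\ell\le1/T$, we get \eqref{eq:D} and \eqref{eq:var}.
\end{proof}

By \eqref{eq:W}, all moments of $Y_n$ are bounded uniformly in $n$ and the densities. For a martingale started at $0$ with increments $d_n$, the Burkholder--Rosenthal inequality bounds the $k$th moment of its maximal absolute value, $k\ge2$, by $C\bE(\sum\bE[d_n^2\mid\cF_n])^{k/2}+C\sum\bE|d_n|^k$. With \eqref{eq:D}, this shows that for $T\le m\le\ell^3$, the maximum of $|U_n-u(x)|$ over the first $m$ steps has $k$th moment at most $C(\ell\sqrt{m/T})^k$. Hence it is very likely that, during the first $m$ steps,
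\begin{equation}\label{eq:typical}
W_n\le\ell N^{1/4}\quad\text{and}\quad|U_n-u(x)|\le\ell N^{1/4}\sqrt{m/T}.
\end{equation}

\begin{lemma}\label{lem:size}
It is very likely that every cell that meets $B(N/4)$ is contained in $B(N)$.
\end{lemma}

\begin{proof}
By \eqref{eq:death} and \eqref{eq:typical}, it is very likely that $\zeta(v)-h(v)\le\ell^2\sqrt N$ and $\kappa(v)-v\in B(N/3)$ for all $v\in B(2N)$. By Lemma~\ref{lem:encoding}, two sites of $B(2N)$ in the same cell then differ by an element of $B(2N/3)$. So a cell that meets $B(N/4)$ misses $B(2N)\setminus B(N)$. As the cell is connected, it lies in $B(N)$.
\end{proof}

On the time scale $\ell$, the process $Y_n$ resembles the Rayleigh process of \cite{EPW}, which grows at unit speed and jumps from $y$, at rate $y$, to a uniform point of $[0,y]$. This is the source of the constant in $L$.

\begin{lemma}\label{lem:one}
Assume \eqref{eq:regime}, and let $J_n$ count the returns of $W$ to $0$ up to step $n$. For the exploration from the origin, $(U_{t\ell^2}/L,\,J_{t\ell^2})_{t\ge0}$ converges in distribution to a standard Brownian motion and an independent Poisson process of rate $1$.
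\end{lemma}

\begin{proof}
Let $M(y)=e^{y^2/2}\int_y^\infty e^{-s^2/2}\,ds$, so that $M'=yM-1$ and $M(0)=\sqrt{\pi/2}$. Define $F$ by $F(0)=0$ and $F'=y+M$. Then $0\le F''\le1$ on $[0,\infty)$, and
$$
F'(y)+\int_0^y(F(s)-F(y))\,ds=F'(y)-\int_0^ysF'(s)\,ds=\sqrt{\pi/2}-y^3/3.
$$
The transition probabilities in the proof of Lemma~\ref{lem:step} therefore give
$$
\bE[F(Y_{n+1})-F(Y_n)\mid\cF_n]=\ell^{-1}\left(\sqrt{\pi/2}-Y_n^3/3\right)+O(\ell^{-2}(1+Y_n)^4).
$$
The conditional second moment of this increment is $O(\ell^{-1}(1+Y_n)^5)$. Sum over $n<t\ell^2$ and divide by $\ell$. The boundary terms and the errors are $O(1/\ell)$ in mean, and the martingale term has variance $O(1/\ell)$. Hence
$$
\ell^{-2}\sum_{n<t\ell^2}Y_n^3/3\to t\sqrt{\pi/2}\quad\text{in probability.}
$$
Since $L^2=\sqrt{\pi/2}\,\beta\rho\ell^3$, Lemma~\ref{lem:step} now gives the following limits in probability, with all sums over $n<t\ell^2$:
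\begin{gather*}
\sum|\bE[D_n/L\mid\cF_n]|\to0,\qquad
\sum\bE[(D_n/L)^2\mid\cF_n]\to t,\\
\sum\bE[(D_n/L)^4\mid\cF_n]\to0,\qquad
\sum\P(J_{n+1}=J_n+1\mid\cF_n)\to t.
\end{gather*}
Here the first and third sums have means $O(T^{-1/2})$ and $O(T/\ell^2)$. For an adapted pair whose second component has increments in $\{0,1\}$, these four limits, for every $t$, imply the asserted convergence. This is a special case of the functional limit theorem for triangular arrays \cite[Section VIII.2]{JS}.
\end{proof}

\subsection{Several explorations}

\begin{lemma}\label{lem:merge}
Assume \eqref{eq:regime}, and let $m=TN^{50}$. If $x\preceq x'$ have the same level and $u(x')-u(x)\le3\ell N^{10}$, then their explorations merge within $m$ steps with probability at least $1-CN^{-9}$.
\end{lemma}

\begin{proof}
Count steps from the start, and use primes for the second exploration. As the order is preserved, $\Delta_n=U'_n-U_n$ is nonnegative, and it vanishes exactly when the explorations have merged. Call a change of $\Delta$ by at least $\ell/4$ in one step a {\em big jump}. Divide the first $m$ steps into blocks of length $2\ell N$. We claim that, given any past in which no merger has occurred, a block contains a merger or a big jump with probability at least $c\rho$.

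At the start of the block, $W,W'\le m\le\ell^2$. By \eqref{eq:W}, after $\ell N$ steps we have $W,W'\le C\ell$ with probability at least $1/2$. While the windows have size $O(\ell)$, any $O(\ell)$ steps pass without a seed in either window with probability at least $c$. Each such step lengthens both windows by one, and reduces the gap between them, or increases their overlap, by one. There are two cases.
\begin{itemize}
\item The gap exceeds $2\ell$. Require $\ell$ steps without seeds. Require then that, within $\ell$ more steps, the first seed to appear is a single red one in the upper half of the first window. The windows are still disjoint, so this is a big jump.
\item The gap is at most $2\ell$, or the windows overlap. Require $3\ell$ steps without seeds, after which they overlap in at least $\ell$ sites. Require that, within $\ell$ more steps, the first seed to appear is a single blue one in the overlap. The explorations are then in the same column, so one window contains the other. Require $\ell$ steps without seeds, and then that, within $\ell$ more steps, the first seed is a single red one in the smaller window. The explorations merge.
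\end{itemize}
As $p_b\ell^2\ge1/2$ and $p_r\ell^2=\rho$, each scenario has probability at least $c\rho$. This proves the claim.

Let $R=\ell N^{20}$, and let $\tau$ be the first $n$ at which $\Delta_n=0$, $\Delta_n\ge R$, or $n=m$. By \eqref{eq:D} and \eqref{eq:scales}, the absolute conditional drifts of $\Delta$ over $m$ steps have expected sum at most $CN^{50}\le\ell$. Thus $\bE\Delta_\tau\le4\ell N^{10}$, and $\P(\Delta_\tau\ge R)\le4N^{-10}$.

Next, $\Delta_\tau\le R+\max_{n\le m}(W_n+W'_n+2)$, so the moment bounds give $\bE\Delta_\tau^2\le CR^2$. Expanding the square, we get
$$
\bE\sum_{n<\tau}(\Delta_{n+1}-\Delta_n)^2\le\bE\Delta_\tau^2+2R\ell\le CR^2.
$$
So the expected number of big jumps up to time $\tau$ is at most $CN^{40}$. Only one block can start before $\tau$ without also ending before $\tau$. By the claim, the expected number of blocks that start before $\tau$ is therefore at most $CN^{40}/\rho$. Hence $\bE\tau\le CTN^{41}$ and $\P(\tau=m)\le CN^{-9}$.
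\end{proof}

\begin{lemma}\label{lem:several}
Assume \eqref{eq:regime}, and let $S(x^1),\dots,S(x^r)$ converge to distinct points $y_1,\dots,y_r$.

\noindent(1) The rescaled explorations $U^i_{t\ell^2}/L$, their rescaled merging times, and the numbers $p\zeta(x^i)$ converge jointly in distribution to the Brownian particles from the $y_i$, their meeting times, and their death times.

\noindent(2) With probability tending to $1$, all $x^i$ are in $\cE$, and $x^i,x^j$ are in the same cell exactly when $\zeta(x^i)=\zeta(x^j)$. The partition into cells converges in distribution to the partition given by $\sim$.
\end{lemma}

\begin{proof}
Passing to a subsequence, number the points in order of increasing level. Let $\theta_1=\infty$, and let $\theta_i$ be the first step at which $|U^i-U^j|\le W^i+W^j+2$ for some $j<i$. Through step $\theta_i$, exploration $i$ uses windows disjoint from those of the explorations $j<i$, and none of the differences $U^i-U^j$ changes sign. Let $\tilde z^i$ agree with $z^i$ through step $\theta_i$, and continue in an independent environment of its own. Since disjoint windows give independent steps, the $\tilde z^i$ are independent explorations.

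By Lemma~\ref{lem:one} and the Skorokhod representation, we may assume that the rescaled $\tilde z^i$ converge almost surely to independent Brownian motions with Poisson clocks. Construct the limiting system from these: particle $i$ uses its own path and clock until it hits a particle $j<i$, and follows that particle afterwards.

We prove convergence in probability to this system by induction on $i$. By \eqref{eq:typical}, all widths are $o(L)$ on bounded rescaled time intervals. The $i$th Brownian motion immediately crosses the first earlier path that it hits. It follows that $p\theta_i$ converges to this hitting time. After step $\theta_i$, the windows of exploration $i$ and of the exploration $j$ that it has approached lie in an interval of at most $\ell N$ sites on one level, with probability tending to $1$. The two explorations started from the ends of this interval enclose both $z^i$ and $z^j$ in the order $\preceq$. By the strong Markov property and Lemma~\ref{lem:merge}, $z^i$ and $z^j$ merge within $m=o(\ell^2)$ steps with probability tending to $1$. During these steps, $U^i$ moves by $o(L)$ by Lemma~\ref{lem:one}, and neither width vanishes by \eqref{eq:death}, again with probability tending to $1$. This completes the induction and proves (1).

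In this coupling, the following holds with probability tending to $1$. If $y_i\not\sim y_j$, then $\zeta(x^i)\ne\zeta(x^j)$, and the two sites are not in the same cell by Lemma~\ref{lem:encoding}(2). If $y_i\sim y_j$, where we allow $i=j$, then the explorations merge a positive rescaled time before $\zeta(x^i)=\zeta(x^j)$. During that time $U^i$ both increases and decreases, since its limit does. So both coordinates of $z^i$ increase. By Lemma~\ref{lem:encoding}(1), the two corridors connect $x^i$ and $x^j$ within $\cE$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:web}}

We use the following facts \cite[Theorems 1.2 and 1.9]{SS}. The Brownian web $\cW$ almost surely contains exactly one path from each rational point. These paths are coalescing Brownian motions, and $\cW$ is their closure. The dual web $\widehat\cW$ is a Brownian web that runs in the opposite time direction. A {\em wedge} is the open region between two dual paths, from the time both have started until they meet. Almost surely, $\cW$ consists exactly of the paths that do not enter a wedge from outside its closure.

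It suffices to consider wedges whose two sides start at rational points with the same time. Indeed, if a path enters a wedge, start two such dual paths inside the wedge, one on each side of the path. Dual paths do not cross, so they form a smaller wedge, which the path also enters from outside.

\begin{proof}[Proof of Theorem~\ref{thm:web}]
Shift all corridors by $(-\frac12,-\frac12)$. A shifted step to the right from $v$ meets only the edge $\{v,v-e_2\}$, which a wall uses only if $v$ is red. A shifted step up from $v$ meets only $\{v,v-e_1\}$, which a wall uses only if $v$ is blue. By Lemma~\ref{lem:corridor}, walls and shifted corridors are disjoint.

By \eqref{eq:typical}, a rescaled corridor has the same limit as its exploration. For each rational point $y$, choose a site whose rescaled position tends to $y$. By Lemma~\ref{lem:several} and the Skorokhod representation, we may assume that the corridors from these sites converge almost surely, with their merging times, to the corresponding paths of $\widehat\cW$. Since $p/q_*\to\infty$, we may also assume that each rational point is a limit of rescaled seeds.

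Fix a bounded region and a rational $b>0$. As $\widehat\cW$ is compact, there is a rational $\sigma>0$ such that dual paths started near the region move by less than $b$ in time $3\sigma$. Consider the finitely many corridors associated with the points of $\sigma\bZ\times3b\bZ$ near the region. Walls cannot cross them, so for small $p$ no wall in the region moves by more than $Cb$ in time $\sigma$. This equicontinuity shows that the sequence of sets of rescaled walls is relatively compact.

Let $\mathcal X$ be a subsequential limit. A wall that is between two corridors at one level is between them at all higher levels, up to its starting point. In particular, the corridors have not merged below that point. Since corridors converge together with their merging times, no path of $\mathcal X$ enters a rational wedge from outside. Hence $\mathcal X\subset\cW$. On the other hand, $\mathcal X$ is closed and contains a path from each rational point. Therefore $\mathcal X=\cW$.
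\end{proof}

\section{Green wins}\label{sec:wins}

Let $\Gamma$ contain each site with probability $q'=q/(1-p)$, independently of the other sites and of $\eta$. We take the initially green sites to be the sites of $\Gamma$ that are not seeds. By Lemma~\ref{lem:coupling}, no site of $\cE$ is ever blue or red in $\xi$. So every cell that meets $\Gamma$ turns entirely green. Let $G_K(x)$ be the event that $x\in\cE$ and its cell meets $\Gamma\cap B(K)$.

\begin{lemma}\label{lem:wins}
In the setting of Theorem~\ref{thm:limit}(2), the indicators of the events $G_K(x^i)$ converge jointly in distribution to those of the events
$$
\{y_i\sim y\text{ for some }y\in\Pi_a\cap[-K,K]^2\}.
$$
Moreover, with probability tending to $1$, $G_K(x^i)$ occurs whenever $\kappa(g)=\kappa(x^i)$ for some $g\in\Gamma\cap B(K)$.
\end{lemma}

\begin{proof}
On each level, the values of $u$ are spaced one apart. Thus $S(\bZ^2)$ has $1/q_*$ points per unit area, and $S(\Gamma\cap B(K))$ converges to $\Pi_a\cap[-K,K]^2$. Condition on $\Gamma$ and apply Lemma~\ref{lem:several}(2).
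\end{proof}

When red is too sparse for \eqref{eq:regime}, green wins by outrunning the rays. Here and in the next section we need to know when the rays stop.

\begin{lemma}\label{lem:rays}
It is very likely that, in $[-p^{-3},p^{-3}]^2$, every red site has $t(v)<\ell N$ and every colored site has $t(v)<TN$.
\end{lemma}

\begin{proof}
If the triangle $Q(z)\cap\{h\le h(z)+\ell\}$ contains exactly one seed, the ray of that seed is not blocked within the triangle. So the triangle puts a blue site in the column of $z$ with probability at least $c$, and a red site in the row of $z$ with probability at least $c\rho$. Disjoint triangles are independent. Hence a given vertical interval of length $\ell N$ is all red, or a given horizontal interval of length $\ell N/\rho$ is all blue, with probability at most $e^{-cN}$. The same bound holds for the probability that a given horizontal interval of length $\ell^2N$ has no seed. A union bound finishes the proof, as $T\ge\ell$.
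\end{proof}

The next argument follows \cite[Lemma 2.1]{GS}.

\begin{lemma}\label{lem:sparse}
If $p_r\le p^{3/2}$ and $q\ge p^{3/2}N^5$, then $\P(0\text{ is eventually green})\to1$ as $p\to0$.
\end{lemma}

\begin{proof}
With probability tending to $1$, we can choose $g\in\Gamma\cap([0,\ell^2/N^3]\times[0,\ell/N])$, independently of $\eta$. Except with probability $O(N^{-2})$, there is no red seed in $[0,\ell^2/N^3]\times[0,2\ell N]$, and no blue seed in $g+[-\ell/N,\ell/N]^2$ or in $[0,3\ell^2/N^3]\times\{0\}$. Let $v_0=g,v_1,\dots$ be the path that goes down to the horizontal axis and then left to the origin. On the event of Lemma~\ref{lem:rays}, no $v_k$ is red, and $v_k$ is not blue by time $k$. By Lemma~\ref{lem:coupling} and induction, $v_k$ is green at time $k$.
\end{proof}

\section{Green loses}\label{sec:loses}

\subsection{Leaks through unfinished walls}

Green can leave its cell only by reaching a site no later than a ray does. We show that this happens only in the \textbf{zone}
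$$
Z(g)=\{v:|h(v-g)|\le2TN,\ |u(v-g)|\le\ell N^5\}
$$
of its starting point $g$. The speed of light would suffice for $p_r\asymp p_b$, but in general $T$ may be much larger than $L$. As in \cite[Section 3]{GS}, we use ever longer blue segments to slow the vertical progress of green.

\begin{lemma}\label{lem:zone}
It is very likely that, for every eventually green $x\in B(N/4)$, there is a $g\in\Gamma$ such that either $x\in Z(g)$, or $x\in\cE$ and the cell of $x$ meets $Z(g)$.
\end{lemma}

\begin{proof}
Assume the events of Lemmas~\ref{lem:size} and~\ref{lem:rays}. For $v\in[-p^{-2},p^{-2}]^2$ and $\ell\le s\le T/N$, a {\em barrier} for $(v,s)$ is a horizontal segment that spans the columns $[v_1-s,v_1+s]$ and is entirely colored by time $3s$.

Divide the $3\ell N^2$ rows above $v$ into $N$ strips of height $3\ell N$. Call a strip successful if its lowest $\ell$ rows contain a blue seed in the columns $[v_1+s,v_1+2s]$, and it contains no red seed in the columns $[v_1-s,v_1+2s]$. Since $p_b\ell s\ge1/2$ and $p_r\ell Ns\le1$, the strips are independently successful with probability at least $c$. Red rays are shorter than $\ell N$, so a successful strip contains a barrier. The same applies below $v$. Hence it is very likely that every $(v,s)$ has barriers within distance $3\ell N^2$ both above and below $v$.

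Consider a nearest neighbor path $w_0,\dots,w_n$ with $n\le TN$ and $t(w_k)\ge k$ for all $k$, which ends in or next to $B(N)$. We claim that its vertical displacement is at most $C\ell N^4$. This is clear if $T<\ell N$. Otherwise, for $k\ge4\ell$ put $s=\min\{k/4,T/N\}$. The sites $w_k,\dots,w_{k+s}$ cannot lie on a barrier for $(w_k,s)$ and cannot go around one, so they stay within vertical distance $3\ell N^2$ of $w_k$. After its first $4\ell$ steps, the path is covered by $O(\log\ell+N^2)$ such pieces, and the claim follows. Since $\rho T\le\ell$, the site $w_n$ and its neighbors lie in $Z(w_0)$.

If $x$ turns green, there is a path $w_0=g\in\Gamma,w_1,\dots$ to $x$ such that $w_k$ turns green at time $k$. By Lemma~\ref{lem:coupling}, $t(w_k)\ge k$. If $x\notin\cE$, the path has at most $t(x)\le TN$ steps, and $x\in Z(g)$. If the path lies in the cell of $x$, this cell contains $g$. In the remaining case, let $w_n$ be its last site outside that cell. Then $w_n$ is colored and lies in or next to $B(N)$, so $n\le TN$ and $w_{n+1}\in Z(g)$.
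\end{proof}

A zone may meet many cells. However, the corridors from a zone merge quickly, so typically only one of these cells is large.

\begin{lemma}\label{lem:noleak}
Assume \eqref{eq:regime}, that $q=O(q_*)$, and that $S(x)$ is bounded. The probability that $x$ is eventually green, but $\kappa(g)\ne\kappa(x)$ for all $g\in\Gamma$, tends to $0$.
\end{lemma}

\begin{proof}
By \eqref{eq:scales}, $q'|Z(0)|\to0$, so it is unlikely that $x$ lies in the zone of a site of $\Gamma$. By Lemmas~\ref{lem:size} and~\ref{lem:zone}, we may thus assume that $x\in\cE$ and that its cell meets $Z(g)$ for some $g\in\Gamma\cap B(2N)$. The set $\Gamma\cap B(2N)$ has expected size $O(N^2)$ and is independent of $\eta$. It therefore suffices to show that, for each fixed $g$,
\begin{equation}\label{eq:leak}
\P(x\in\cE,\text{ its cell meets }Z(g),\text{ and }\kappa(g)\ne\kappa(x))\le CN^{-9}.
\end{equation}

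Start explorations $z^-$ and $z^+$ from the sites of level $h(g)-2TN$ at which $u$ is closest to $u(g)-\ell N^{10}$ and to $u(g)+\ell N^{10}$. By \eqref{eq:typical}, it is very likely that for every $v\in Z(g)$, at step $n=h(v)-1$,
$$
U_n^-+W_n^-\le u(v)\le U_n^+-W_n^+.
$$
These inequalities imply $z^-_n\preceq v\preceq z^+_n$. Indeed, if $v-z_n=(k,k')$, then $k+k'=W_n$ and $u(v)-U_n=\rho W_n-k'=k-\beta W_n$. By Lemma~\ref{lem:merge}, with probability at least $1-CN^{-9}$, the explorations from all sites of $Z(g)$ have merged by step $n_g=h(g)+TN^{50}$.

By \eqref{eq:death}, the probability that $\zeta(g)$ or $\zeta(x)$ lies in $[h(g)-2TN,n_g]$ is at most $CpTN^{50}\le CN^{-50}$. Exclude this event too, and let $v\in Z(g)$ be in the cell of $x$. Then $\zeta(x)=\zeta(v)\ge h(v)$, so both $\zeta(v)$ and $\zeta(g)$ exceed $n_g$. The explorations from $v$ and $g$ have merged by then, and so $\kappa(g)=\kappa(v)=\kappa(x)$. This proves \eqref{eq:leak}.
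\end{proof}

\subsection{Proofs of Theorems~\ref{thm:power} and~\ref{thm:limit}}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
We begin with (2). Let $x$ be one of the $x^i$. On $G_K(x)$, the site $x$ is eventually green. Conversely, by Lemmas~\ref{lem:wins} and~\ref{lem:noleak} and translation invariance,
\begin{align*}
&\P(x\text{ is eventually green, but $G_K(x)$ fails})\\
&\qquad\le\P(\kappa(g)=\kappa(x)\text{ for some }g\in\Gamma\setminus B(K))+o(1)\\
&\qquad\le\P(\kappa(x)\notin B(K/2))+q'\sum_{w\in B(K/2)}\ \sum_{g\notin B(K)}\P(\kappa(g)=w)+o(1)\\
&\qquad\le\P(\kappa(x)\notin B(K/2))+q'|B(K/2)|\,\P(\kappa(0)\notin B(K/2))+o(1).
\end{align*}
By Lemma~\ref{lem:one}, $S(\kappa(0))$ converges in distribution to the time-space position of a Brownian motion at an independent exponential time. Both coordinates of this limit have exponential tails, while $q'|B(K/2)|\to aK^2$. So the bound vanishes as $p\to0$ and then $K\to\infty$. Now (2) follows from Lemma~\ref{lem:wins}.

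Since $\P(0\in\cE)\to1$ by Lemma~\ref{lem:several}, we also get (1) for $a<\infty$. As $\P(0\sim y)\to1$ when $y\to0$, the point of $\Pi_a$ closest to the origin shows that $\Phi(a)\to1$ as $a\to\infty$. The events $G_K(0)$ increase with $\Gamma$, so thinning $\Gamma$ gives (1) for $a=\infty$.

For (3), two particles at distance $d$ meet before either clock rings with probability $e^{-\sqrt2\,d}$. The earlier of two particles must also survive until the later one starts. Therefore
$$
\int_{\bR^2}\P(0\sim y)\,dy=\int_\bR e^{-|t|}\,dt\int_\bR e^{-\sqrt2|s|}\,ds=2\sqrt2.
$$
Hence $\Phi(a)\le2\sqrt2\,a$. Considering the event that $\Pi_a$ has exactly one point in a large fixed square, we see that in fact $\Phi(a)/a\to2\sqrt2$ as $a\to0$.

Let $A$ be the size of the cell of the origin, or $0$ if the origin is colored. Take $q=aq_*$. The event that this cell meets $\Gamma$ contains $G_K(0)$ and implies that the origin turns green. Thus $\bE(1-q')^A\to1-\Phi(a)$, and so $\bE e^{-aq_*A}\to1-\Phi(a)$, for every $a>0$. By the continuity theorem for Laplace transforms, $q_*A$ converges in distribution to a finite $V$. The behavior of $\Phi$ at $0$ and $\infty$ gives $\bE V=2\sqrt2$ and $\P(V=0)=0$.
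\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
If $\alpha<3/2$, then \eqref{eq:regime} holds and $q_*\asymp p_b^{9/4-\alpha/2}$, so Theorem~\ref{thm:limit}(1) applies. Let $\alpha\ge3/2$, so that $p_r\le p^{3/2}$, $T=\ell^2$ and $L\vee\ell\asymp\ell$. For $\gamma<3/2$, apply Lemma~\ref{lem:sparse} with a small $\epsilon$. For $\gamma>3/2$, Lemmas~\ref{lem:size} and~\ref{lem:zone} give
$$
\P(0\text{ is eventually green})\le q'|B(2N^5)|+o(1)\le Cq\,p^{-3/2}N^{10}+o(1),
$$
which tends to $0$ when $\epsilon$ is small.
\end{proof}

\section{Extensions and open problems}\label{sec:open}

Outside the range \eqref{eq:regime}, we have determined only the critical power. The factor $p^{-\delta}$ serves to absorb union bounds, but some restriction is necessary. When $p_r\asymp p^{3/2}$, an exploration meets only $O(1)$ red seeds before its cell closes, so there is no diffusive limit.

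\begin{open}
Do Theorems~\ref{thm:limit} and~\ref{thm:web} hold whenever $p_r\gg p^{3/2}$? What replaces them when $p_r/p^{3/2}$ has a finite positive limit?
\end{open}

The function $\Phi$ does not depend on the ratio $p_r/p_b$, and we know its slope at zero.

\begin{open}
Is there a formula for $\Phi$, or equivalently for the law of $V$?
\end{open}

The Markov property of the exploration relies on there being two directions of one-dimensional growth. The heuristic for the power $7/4$ does not.

\begin{open}
Suppose that three or more one-dimensional colors of equal density spread in distinct directions within an open half-plane, along lattice paths that none of the colors can cross. Is the critical power for green still $7/4$, with the same function $\Phi$ up to a rescaling of its argument?
\end{open}

\end{document}
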